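\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BS}{\mathbf{BS}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Modf}{\mathbf{Modf}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gh}{Gh}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmPlain}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem{Not}[Thm]{Notation}

\begin{document}

\title[Expanders and controlled $G$-theory]
{Expanders and the Novikov conjecture in controlled algebraic \textit{G}-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives counterexamples to the Novikov conjecture in the controlled
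$G$-theory of Carlsson and Goldfarb, in the later form of that theory which
is built from split filtered modules. The assembly map fails to be rationally
injective for fundamental groups of closed aspherical manifolds in every
dimension at least four, and also for a group satisfying the Farrell--Jones
conjecture. For some groups with finite classifying space it is
null-homotopic. For metric spaces of bounded geometry, the bounded assembly
map is in general neither injective nor surjective. All examples come from an
algebraic counterpart of the ghost projections of coarse index theory. The
conjecture for the earlier theory of lean modules is not decided here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $G$-theory of a Noetherian ring is often easier to compute than its
$K$-theory, and the two agree when the ring is regular. For group rings the
classical definition is of little use. L\"uck observed that the free module
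represents zero in $G_0(\mathbb{C}[\Gamma])$ already for a free group
$\Gamma$ of rank two \cite{wL:98}, so the assembly map cannot be injective.
Carlsson and Goldfarb \cite{CG:11} repaired this by introducing geometric
control. They proved that the resulting assembly map is split injective for
groups with a finite classifying space and finite asymptotic dimension. They
also formulated the $G$-theoretic Novikov conjecture, which asks for split
injectivity in general and implies the $K$-theoretic conjecture over regular
rings.

The control is expressed by a filtration of an $R$-module $F$ by submodules
$F(S)$, one for each subset $S$ of a metric space $X$. Write $S[d]$ for the
$d$-enlargement of $S$. In \cite{CG:11} the modules are \textit{insular},
\[
F(S)\cap F(T)\subset F(S[d]\cap T[d]),
\]
and \textit{lean}, which means that they are generated by elements of
uniformly bounded support. The later papers \cite{CG:19,CG:20} develop bounded
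$G$-theory and its excision theorems with leanness relaxed to the
\textit{split} condition
\[
F(S\cup T)\subset F(S[d])+F(T[d]).
\]
We study this second theory. We write $G(X,R)$ for its spectrum, and
$G^\Gamma(R)$ for the equivariant version over a finitely generated group
$\Gamma$ with a word metric.

The known comparisons with $K$-theory concern lean modules and assume finite
asymptotic dimension or a related decomposition property
\cite{CG:16,bG:13,GG:18}. These hypotheses exclude expanders. In operator
$K$-theory, expanders destroy the surjectivity of coarse assembly
\cite{HLS:02,WY:12}, and injectivity was recently shown to fail for a coarse
union of finite graphs \cite{OAI:26}. The surjectivity counterexamples use
ghost projections, which are norm limits of operators of finite propagation.
Controlled algebra has no such limits. The general goal of this paper is to
show that ghosts nevertheless exist in controlled $G$-theory, and that they
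obstruct both halves of the isomorphism conjecture.

\begin{ThmPlain}[Failure of the Novikov conjecture, Theorem \ref{T:main} and
Corollary \ref{C:main}]
There is a finitely generated torsion-free group $\Gamma_0$ such that, for
every finitely generated group $\Gamma\supset\Gamma_0$ and every nonzero
Noetherian ring $R$, the assembly map
\[
A_G\colon B\Gamma_+\wedge G(R)\longrightarrow G^\Gamma(R)
\]
is not rationally injective on homotopy groups. Among these groups are
\begin{enumerate}
\item $\Gamma_0$ itself, whose $K$-theoretic assembly map is an equivalence
for every regular ring,
\item a group with a finite two-dimensional classifying space,
\item the fundamental group of a closed aspherical $n$-manifold, for each
$n\ge4$,
\item groups with finite classifying space for which $A_G$ is
null-homotopic.
\end{enumerate}
\end{ThmPlain}

So in this theory the $G$-theoretic conjecture is strictly stronger than the
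$K$-theoretic one, and it is false. The nonequivariant statement on which
proofs by descent are based fails as well.

\begin{ThmPlain}[Failure of bounded assembly, Theorems \ref{T:surj} and
\ref{T:inj}]
Let $k$ be a field. There are metric spaces $X$ and $Z$ of bounded geometry
such that the Cartan map $K_0(X,k)\to G_0(X,k)$ has uncountable cokernel, and
the Cartan map $K_1(Z,k)\to G_1(Z,k)$ has an element of infinite order in its
kernel. The bounded assembly map in $G$-theory is not surjective for $X$ and
not rationally injective for $Z$.
\end{ThmPlain}

We now outline the argument. Given a finite set $E\subset X$, put $F(S)=R$ if
$S$ contains more than half of $E$, and $F(S)=0$ otherwise. If $E$ is an
expander, then $F$ is split and insular with constants independent of the size
of $E$. Thus $E$ behaves like an additional point of $X$. Two expanders joined
by a large matching behave like adjacent points. A \textit{tower} is an
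infinite path of such points that starts at an ordinary point. We construct a
group containing a tower, and an Eilenberg swindle along the translates of the
tower kills the free module.

Several ingredients are borrowed. Treating the median of a concentrated
measure as a point is the idea behind concentration of measure \cite{GM:83}.
Expanders were first placed in groups by Gromov \cite{mG:03}. Our labelling
lemma is Osajda's argument \cite{dO:20}; the new point is to apply it on
overlapping windows of a single infinite graph. The functor that detects
ghosts in section 5 plays the role of the trace obtained by lifting to a tree
in \cite{HLS:02,WY:12}. The space $Z$ resembles the example announced in
\cite{OAI:26}, in that a class of degree one dies on a coarse union of finite
graphs, but we use no result of that paper.

The scope of the results should be stated plainly. Our modules are not lean,
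and the equivariant ones are locally finitely generated over $R$ but not
finitely generated over $R[\Gamma]$. We therefore do not settle the conjecture
for the lean category of \cite{CG:11}. Nothing here contradicts the Novikov or
Farrell--Jones conjectures in $K$-theory.

\section{Split filtered modules and concentrated sets}

Throughout, $R$ is a left Noetherian ring, and all balls $B_t(x)$ in our
metric spaces are finite. A space has \textit{bounded geometry} if for each
$t$ the cardinality of $B_t(x)$ is bounded independently of $x$. We write
$S[b]=\{x\mid \dist(x,S)\le b\}$.

\begin{Def}
An \textit{$X$-filtered module} is an $R$-module $F$ with submodules $F(S)$,
$S\subset X$, which increase with $S$ and satisfy $F(\varnothing)=0$ and
$F(X)=F$. It is \textit{locally finitely generated} if $F(S)$ is finitely
generated for finite $S$. It is \textit{$d$-split}, respectively
\textit{$d$-insular}, if the corresponding inclusion in the introduction holds
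for all $S,T\subset X$. We call $F$ \textit{strict} if there is one $d$ such
that every $F(S)$, filtered by $U\mapsto F(S)\cap F(U)$, is $d$-split and
$d$-insular.

A homomorphism $f\colon F\to F'$ is \textit{controlled} with bound $b$ if
$fF(S)\subset F'(S[b])$ for all $S$. It is \textit{bicontrolled} if, in
addition, $f(F)\cap F'(S)\subset fF(S[b])$ for all $S$.
\end{Def}

The locally finitely generated, split, insular modules and the controlled
homomorphisms form an exact category $\BS(X,R)$ \cite{CG:19}. Its exact
sequences are the short exact sequences with bicontrolled maps. For the
purposes of excision one restricts to a subcategory of graded objects, which
includes the strict ones. Our arguments apply equally to both.

\begin{Not}
Let $\bG(X,R)$ be any full subcategory of $\BS(X,R)$ which contains the strict
objects and is an exact category with respect to the bicontrolled short exact
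sequences. Its Quillen $K$-theory spectrum is $G(X,R)$, with homotopy groups
$G_i(X,R)$. The spectrum $G(R)$ is the $K$-theory of the category $\Modf(R)$
of finitely generated modules.
\end{Not}

We use connective spectra. A class that vanishes there also vanishes in the
nonconnective delooping, and delooping does not change the groups in positive
degrees.

\begin{Def}
A finite nonempty set $E\subset X$ is \textit{$d$-concentrated} if any two
subsets of $E$ with at least $|E|/1000$ points each are at distance at most
$d$. A set $S\subset X$ \textit{carries} $E$ if $|S\cap E|>|E|/2$. Two finite
sets are \textit{$b$-close} if, whenever $S$ carries one of them, $S[b]$
carries the other.
\end{Def}

A single point is $0$-concentrated. Any two finite nonempty sets are $b$-close
for $b$ the diameter of their union.

\begin{Lem}\label{L:conc}
Let $E$ and $E'$ be $d$-concentrated.
\begin{enumerate}
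\item If $S\cup T$ carries $E$, then $S[d]$ or $T[d]$ carries $E$.
\item If $S$ and $T$ carry $E$, then so does $S[d]\cap T[d]$.
\item Suppose there is a bijection between subsets of $E$ and $E'$ of
cardinality $N\ge\max(|E|,|E'|)/100$ which moves points by at most $\lambda$.
Then $E$ and $E'$ are $(2d+\lambda)$-close.
\end{enumerate}
\end{Lem}

\begin{proof}
If $|S\cap E|\ge|E|/1000$, then $S[d]$ misses fewer than $|E|/1000$ points of
$E$. This gives (1) and (2). In (3), let $S$ carry $E$. Then $S[d+\lambda]$
contains more than $N-|E|/1000\ge|E'|/1000$ points of $E'$, so
$S[2d+\lambda]$ carries $E'$. The other direction is symmetric.
\end{proof}

\begin{Def}
Let $(E_i)_{i\in I}$ be a family of $d$-concentrated sets, with a common $d$,
such that each finite set carries $E_i$ for only finitely many $i$. Let $V_i$
be finitely generated $R$-modules. The \textit{elementary module} with $V_i$
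\textit{located at} $E_i$ is $F=\bigoplus_i V_i$ with the filtration
\[
F(S)=\bigoplus_{S\text{ carries }E_i}V_i .
\]
\end{Def}

When the $E_i$ are points and the $V_i$ are free, these are the geometric
modules of Pedersen and Weibel \cite{PW:85}. Their inclusion in $\bG(X,R)$
induces the \textit{Cartan map} $K(X,R)\to G(X,R)$.

\begin{Prop}\label{P:elem}
Elementary modules are strict objects of $\BS(X,R)$. A homomorphism between
elementary modules is controlled with bound $b$ if its nonzero matrix entries
only connect summands located at $b$-close sets.
\end{Prop}

\begin{proof}
Parts (1) and (2) of Lemma \ref{L:conc} say that $F$ is $d$-split and
$d$-insular. Local finite generation is the finiteness condition on the
family. Each $F(S)$ is the elementary module of a subfamily, so $F$ is strict.
The last statement is the definition of closeness.
\end{proof}

\begin{Def}
A \textit{tower} in $X$ is a sequence of finite sets $E_0,E_1,\dots$ for which
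$E_0$ is a point, $|E_s|\to\infty$, and there are $d$ and $b$ such that each
$E_s$ is $d$-concentrated and $b$-close to $E_{s+1}$.
\end{Def}

\begin{Rem}\label{R:push}
An injective $\lambda$-Lipschitz map $\iota$ takes $d$-concentrated sets to
$\lambda d$-concentrated sets. It takes $b$-close sets to $\lambda b$-close
sets, because $S$ carries $\iota(E)$ exactly when $\iota^{-1}(S)$ carries $E$.
So it takes towers to towers. In particular, a tower in a finitely generated
group is a tower in every finitely generated overgroup.
\end{Rem}

We will need one fact about arbitrary objects. It says that well separated
sets can be split apart all at once.

\begin{Lem}\label{L:sep}
Let $F$ be $d$-split and $d$-insular, and let $U_1,\dots,U_m$ be sets at
pairwise distance greater than $6d$. Then
$F(U_1\cup\dots\cup U_m)\subset\sum_i F(U_i[d])$.
\end{Lem}

\begin{proof}
Write $U_I=\bigcup_{i\in I}U_i$. For disjoint $I$ and $J$, insularity gives
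\[
F(U_I[2d])\cap F(U_J[2d])=0.
\]
Hence an element $z$ of $F(U_1\cup\dots\cup U_m)$ has, for each $I$, a unique
decomposition $z=z_I+z_{I^c}$ with $z_I\in F(U_I[d])$ and
$z_{I^c}\in F(U_{I^c}[d])$. For disjoint $I$ and $J$ we have
\[
z_{I\cup J}-z_I=z_{I^c}-z_{(I\cup J)^c}
\in F(U_{I\cup J}[d])\cap F(U_{I^c}[d])\subset F(U_J[2d]).
\]
So $z_{I\cup J}-z_I-z_J$ lies in $F(U_J[2d])$. By symmetry it lies in
$F(U_I[2d])$, and therefore it is zero. It follows that
$z=\sum_i z_{\{i\}}$.
\end{proof}

\section{A group containing a tower}

Let $X_r$ be the Cayley graph of $\SL_2(\Z/3^r)$ with respect to the matrices
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
We only use $r\ge12$. The graph is connected and $4$-regular, with
$24\cdot27^{r-1}$ vertices.

The two matrices freely generate a subgroup of finite index in $\SL_2(\Z)$. By
Selberg's theorem the graphs $X_r$ are expanders \cite[Chapter 4]{aL:94}:
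there is $h>0$ such that $|A[1]|\ge(1+h)|A|$ whenever $|A|\le|X_r|/2$. Two
sets of density at least $1/1000$ therefore both exceed density $1/2$ after a
bounded enlargement. So the $X_r$ are $d$-concentrated for a single $d$.

The girth of $X_r$ is at least $r$, by the argument of Margulis \cite{gM:82}.
Indeed, the entries of a word of length less than $r$ have absolute value at
most $3^{r-1}$, so such a word is trivial modulo $3^r$ only if it is trivial.

\begin{Prop}\label{P:theta}
There is a computable connected graph $\Theta$ of degree at most $6$, obtained
from $\coprod_{r\ge12}X_r$ by adding edges between consecutive levels $X_r$
and $X_{r+1}$, with the following properties.
\begin{enumerate}
\item Every cycle through a vertex of $X_r$ has length at least $r$.
\item For a vertex $o\in X_{12}$, the sequence $\{o\},X_{12},X_{13},\dots$ is
a tower in $\Theta$.
\end{enumerate}
\end{Prop}

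\begin{proof}
For $r=12,13,\dots$ in turn, we add a matching of $|X_r|/2$ edges between
$X_r$ and $X_{r+1}$, one edge at a time. Choose a vertex $x\in X_r$ not yet
used by this matching. More than $12\cdot27^r$ vertices of $X_{r+1}$ are
unused. At most $6^{r+2}$ vertices are within distance $r+1$ of $x$ in the
graph built so far. So we can join $x$ to an unused vertex of $X_{r+1}$ at
distance greater than $r+1$. Taking the first available vertices makes the
construction computable.

Let $r$ be the highest level met by a cycle. Either the cycle lies in $X_r$,
or it contains edges of the matching between $X_{r-1}$ and $X_r$. In the second
case, consider the one that was added last. In both cases the length is at
least $r$, which proves (1). Since $|X_r|/2=|X_{r+1}|/54$, part (2) follows
from Lemma \ref{L:conc}(3).
\end{proof}

A \textit{labelling} of a graph assigns to each edge an orientation and a
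letter of a finite alphabet $\Omega$. It is \textit{reduced} if paths without
backtracking read freely reduced words. A \textit{piece} is a path whose label
is also read along a different path. A reduced labelling satisfies
$C'(1/6)$ if each piece contained in a simple cycle $\gamma$ has length less
than $|\gamma|/6$.

Osajda's theorem \cite{dO:20} gives such labellings for sequences of disjoint
finite graphs. The levels of $\Theta$ must stay attached to one another, so we
cover $\Theta$ by two sequences of disjoint windows and superimpose the
labellings.

For $j\ge3$, let $W_j$ be the subgraph of $\Theta$ induced on the levels
$2^j\le r<2^{j+2}$, and put $\ell_j=2^{j-2}$. Windows whose indices have the
same parity are disjoint. From now on paths have no backtracking, and $p_t$
denotes the $t$-th unoriented edge of a path $p$. By Proposition
\ref{P:theta}(1), a path of length at most $\ell_j$ in $W_j$ has distinct
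edges. Since $|W_j|\le27^{16\ell_j}$, there are at most $K^{\ell_j}$ paths of
length $\ell_j$ in $W_j$, where $K=6\cdot27^{16}$.

\begin{Lem}\label{L:lll}
There are an integer $L$ and a computable sequence of functions $u_j$ from the
edges of $W_j$ to $\{1,\dots,L\}$ with the following properties.
\begin{enumerate}
\item[(a)] If $p$ and $q$ are paths of length $\ell_j$ in $W_j$ with
$p_t\ne q_t$ for all $t$, then $u_j(p_t)\ne u_j(q_t)$ for some $t$.
\item[(b)] If $i<j$, and $p$ and $q$ are paths of length $\ell_i$ in $W_i$ and
$W_j$ respectively, then $u_i(p_t)\ne u_j(q_t)$ for some $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $M=24K$ and $L=81M^2$. Suppose the $u_i$ are given for $i<j$, and choose
the values of $u_j$ independently and uniformly. Each pair $(p,q)$ in (a) or
(b) defines a bad event. Call the common length $m$ of $p$ and $q$ its size.

An event of size $m$ depends on at most $2m$ edges. In case (b) its
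probability is $L^{-m}$. In case (a), the $m$ equations $u_j(p_t)=u_j(q_t)$
form a multigraph without loops and of degree at most two on the set of edges.
At least $m/2$ of the equations are then independent, and the probability is
at most $L^{-m/2}$. A given edge is involved in at most $4m\,6^mK^m\le M^m$
events of size $m$.

Give an event of size $m$ the weight $x=(4M)^{-m}$. The weights of the events
involving one edge add up to at most $1/3$. So the product of the numbers
$1-x$ over the events that share an edge with a given event of size $m$ is at
least $(2/3)^{2m}$. Since
\[
L^{-m/2}=(4M)^{-m}(2/3)^{2m},
\]
the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS:08} gives a function $u_j$
avoiding all bad events. This holds for any earlier choices, so $u_j$ can be
found by exhaustive search.
\end{proof}

\begin{Prop}\label{P:label}
The graph $\Theta$ has a computable $C'(1/6)$ labelling by a finite alphabet.
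\end{Prop}

\begin{proof}
Orient the edges in any computable way, and let $c$ be a greedy proper edge
colouring with $11$ colours. For $\epsilon\in\{0,1\}$, put
$a_\epsilon(e)=u_j(e)$ if $e$ lies in a window $W_j$ with
$j\equiv\epsilon \pmod 2$, and $a_\epsilon(e)=0$ otherwise. Label $e$ by
$(c(e),a_0(e),a_1(e))$. Because $c$ is proper, the labelling is reduced. Also,
two paths with the same label coincide as soon as they share their $t$-th
vertex for some $t$.

We claim that a path $p$ of length $\ell_j$ in $W_j$ is not a piece. Let $q$
have the same label, and let $\epsilon\equiv j\pmod 2$. The function
$a_\epsilon$ does not vanish on the edges of $q$. So $q$ lies in a single
window $W_i$ with $i\equiv j \pmod 2$. If $i>j$, this contradicts (b). If
$i<j$, it contradicts (b) applied to the initial segments of length $\ell_i$.
Hence $i=j$, and (a) gives $p_t=q_t$ for some $t$. Both paths read the same
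signed letter on this edge, so they cross it in the same direction. Therefore
$p=q$.

Now let $p$ be a subpath of a simple cycle $\gamma$ with $|p|\ge|\gamma|/6$.
Let $r$ be the level of its initial vertex, and choose $j\ge3$ with
$3\cdot2^{j-1}\le r<3\cdot2^j$. Then
\[
\ell_j\le r/6\le|\gamma|/6\le|p|,
\]
and the initial segment of $p$ of length $\ell_j$ lies in $W_j$. By the claim,
$p$ is not a piece.
\end{proof}

We use the following results of graphical small cancellation theory, which
Gruber \cite{dG:15} proves for finite and infinite graphs. Suppose a connected
graph has a $C'(1/6)$ labelling by $\Omega$. Form the group with generators
$\Omega$ whose relators are the labels of a basis of the fundamental group of
the graph. Then the presentation complex is aspherical, and the labelling maps
the graph injectively to the Cayley graph. If the graph is finite, the group
is hyperbolic.

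\begin{Thm}\label{T:group}
There is a finitely generated group $\Gamma_0$ which contains a tower, has a
recursive aspherical presentation, and is a directed colimit of hyperbolic
groups.
\end{Thm}

\begin{proof}
Let $\Gamma_0$ be the group defined by the labelled graph $\Theta$. A spanning
tree built level by level gives a recursive presentation, which is aspherical.
The map from $\Theta$ to the Cayley graph is injective and $1$-Lipschitz, so
$\Gamma_0$ contains a tower by Remark \ref{R:push}. Finally, $\Gamma_0$ is the
colimit of the groups defined by the finite subgraphs on the levels $r\le m$.
These subgraphs inherit the condition $C'(1/6)$.
\end{proof}

\section{Equivariant theory and the Novikov conjecture}

Let $\Gamma$ be a finitely generated group with the left invariant word metric
$\dist(g,h)=|g^{-1}h|$. The next definition is the fixed point category with
invariant filtrations from \cite[section 5]{CG:11}, formed with split modules.

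\begin{Def}
The objects of $\bG^\Gamma(R)$ are the $R[\Gamma]$-modules $F$ which are
objects of $\bG(\Gamma,R)$ and satisfy $F(\gamma S)=\gamma F(S)$ for all
$\gamma$ and $S$. The morphisms are the equivariant controlled homomorphisms,
and the exact sequences are inherited from $\bG(\Gamma,R)$. The $K$-theory
spectrum is $G^\Gamma(R)$.
\end{Def}

For $V$ in $\Modf(R)$, let $I(V)=\bigoplus_{g\in\Gamma}gV$ be the induced
module, with $gV$ located at the point $g$. This is an exact functor
$I\colon\Modf(R)\to\bG^\Gamma(R)$. An element $a\in\Gamma$ acts on $I$ by the
natural automorphism $gv\mapsto ga^{-1}v$, which is controlled with bound
$|a|$.

\begin{Def}
The \textit{assembly map}
$A_G\colon B\Gamma_+\wedge G(R)\to G^\Gamma(R)$
is the map induced by the functor $I$ together with this action of $\Gamma$.
\end{Def}

For regular $R$ this is the $K$-theoretic assembly map followed by the Cartan
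map, as in \cite{CG:11}. The Novikov conjecture for this theory asserts that
$A_G$ is split injective when $\Gamma$ is torsion-free.

\begin{Thm}\label{T:main}
Suppose $\Gamma$ contains a tower $(E_s)$ with $E_0=\{1\}$. Let
$A\subset\Gamma$ be a subgroup whose elements commute with all elements of all
the $E_s$. Then the restriction of $A_G$ to $BA_+\wedge G(R)$ is
null-homotopic.
\end{Thm}

Any tower can be translated so that $E_0=\{1\}$, and the trivial subgroup is
always a possible choice of $A$.

\begin{proof}
For $V$ in $\Modf(R)$, let $T_s(V)=\bigoplus_{g\in\Gamma}gV$, with $gV$ now
located at $gE_s$. Put
\[
T(V)=\bigoplus_{s\ge0}T_s(V),\qquad T'(V)=\bigoplus_{s\ge1}T_s(V).
\]
Left translations are isometries, so the sets $gE_s$ are uniformly
concentrated. If a finite set $S$ carries $gE_s$, then $|E_s|<2|S|$ and
$g\in SE_s^{-1}$. This leaves finitely many pairs $(g,s)$. Hence $T(V)$ and
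$T'(V)$ are elementary modules. Their filtrations are invariant, since $S$
carries $gE_s$ exactly when $\gamma S$ carries $\gamma gE_s$. By Proposition
\ref{P:elem} they are objects of $\bG^\Gamma(R)$. An exact sequence in
$\Modf(R)$ gives sequences that are exact over every subset $S$, so $T$ and
$T'$ are exact functors.

For $a\in A$, the set $ga^{-1}E_s=gE_sa^{-1}$ is $|a|$-close to $gE_s$. So the
formula $gv\mapsto ga^{-1}v$ defines actions of $A$ on $T$ and $T'$ by
controlled natural automorphisms.

The sets $gE_s$ and $gE_{s+1}$ are $b$-close for a single $b$. The identity
maps $T_s(V)\to T_{s+1}(V)$ therefore assemble to a natural isomorphism
$T\cong T'$, controlled in both directions and compatible with the action of
$A$. Since $T_0=I$, we obtain an $A$-equivariant isomorphism of exact functors
\[
T=I\oplus T'\cong I\oplus T.
\]
Direct sums of functors induce sums of maps. So $[T]=[I]+[T]$ in the abelian
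group of homotopy classes of maps $BA_+\wedge G(R)\to G^\Gamma(R)$, and
$[I]=0$.
\end{proof}

\begin{Cor}\label{C:main}
Let $R$ be a nonzero Noetherian ring, and let $\Gamma_0$ be the group of
Theorem \ref{T:group}. For every finitely generated group
$\Gamma\supset\Gamma_0$, the kernel of $A_G$ on $\pi_0$ contains an element of
infinite order. Moreover:
\begin{enumerate}
\item The group $\Gamma_0$ is torsion-free, and its $K$-theoretic assembly map
is an equivalence for every regular ring.
\item It is contained in a group $\Gamma_1$ with a finite two-dimensional
classifying space.
\item For each $n\ge4$, it is contained in the fundamental group of a closed
aspherical $n$-manifold.
\item It is contained in a group $\Gamma_2$ with finite classifying space such
that $A_G$ is null-homotopic for $\Gamma_2\times A$, for every finitely
generated group $A$.
\end{enumerate}
\end{Cor}

\begin{proof}
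The group $\Gamma$ contains a tower by Remark \ref{R:push}. By Theorem
\ref{T:main}, the map $A_G$ is null on the summand $G(R)$ of
$B\Gamma_+\wedge G(R)$ given by the base point. The class of $R$ has infinite
order in $G_0(R)$, as its reduced rank is positive.

(1) The presentation complex is a two-dimensional classifying space, so
$\Gamma_0$ is torsion-free. The $K$-theoretic Farrell--Jones conjecture with
coefficients holds for hyperbolic groups \cite{BLR:08} and passes to directed
colimits \cite{BEL:08}. For a torsion-free group and a regular ring it says
that the classical assembly map is an equivalence.

(2) Sapir \cite{mS:14} proved that every finitely generated group with a
recursive aspherical presentation embeds in a group with a finite aspherical
presentation.

(3) By the reflection group trick \cite[Chapter 11]{mD:08}, the fundamental
group of a finite aspherical $2$-complex embeds in the fundamental group of a
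closed aspherical $n$-manifold for each $n\ge4$.

(4) Every group with finite classifying space embeds in an acyclic group with
finite classifying space \cite{BDH:80}. Let $\Gamma_2\supset\Gamma_1$ be such
a group. The factor $A$ commutes with the tower in $\Gamma_2$. The inclusion
$BA\to B(\Gamma_2\times A)$ is a homology isomorphism, hence a stable
equivalence. Now apply Theorem \ref{T:main}.
\end{proof}

\begin{Rem}
Each $T_s(R)$ is isomorphic to the free module $I(R)$, but the bounds of these
isomorphisms tend to infinity with $s$. This is why $T(R)$ is not lean. In
contrast with L\"uck's example, no exact sequence is used in the swindle other
than a split one.
\end{Rem}

\section{Bounded assembly maps}

In this section $k$ is a field. The bounded assembly map $\alpha_K$ sends the
coarse homology of $X$ with coefficients in the $K$-theory of $k$ to the
bounded $K$-theory of $X$. As in \cite{CG:11}, its composition with the Cartan
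map is the bounded assembly map $\alpha_G$.

The \textit{coarse union} of a sequence of finite connected graphs $Y_n$ is
their disjoint union, with the path metric on each $Y_n$ and with distance
$\operatorname{diam}Y_n+\operatorname{diam}Y_m+n+m$ between points of $Y_n$
and $Y_m$ for $n\ne m$. It has bounded geometry if the degrees are bounded.

Let $X$ be the coarse union of the graphs $X_r$, $r\ge12$. Put
$\rho_r=\lfloor r/3\rfloor$. For $F$ in $\BS(X,k)$ define
\[
L_r(F)=\sum_{x\in X_r}F(B_{\rho_r}(x))\subset F(X_r).
\]

\begin{Lem}\label{L:tree}
If $F$ is $d$-split and $d$-insular for an integer $d\ge1$, then for all large
$r$
\[
L_r(F)=\sum_{x\in X_r}F(B_{34d}(x)).
\]
\end{Lem}

\begin{proof}
Put $N=8d$. For large $r$, the ball of radius $\rho_r+N$ about $x$ is a tree,
which we root at $x$. Cut $B_{\rho_r}(x)$ into the annuli
$iN\le\dist(x,v)<(i+1)N$. Divide the $i$-th annulus into classes according to
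the ancestor at depth $\max(0,(i-1)N)$. Each class has diameter at most $4N$.
Distinct classes in annuli of the same parity are more than $N$ apart.

Let $U$ and $U'$ be the unions of the even and the odd annuli. Then
$F(B_{\rho_r}(x))\subset F(U[d])+F(U'[d])$. The $d$-enlargements of the classes
in $U$ are more than $6d$ apart, and likewise for $U'$. By Lemma \ref{L:sep},
each element is a sum of elements supported on $2d$-enlargements of single
classes. These lie in balls of radius $4N+2d=34d$.
\end{proof}

Let $\bQ$ be the category of sequences $(V_r)$ of finite dimensional vector
spaces, whose morphisms are sequences of linear maps, identified when they
agree for all large $r$. It is a semisimple abelian category. By Lemma
\ref{L:tree}, a controlled map $F\to F'$ sends $L_r(F)$ into $L_r(F')$ for
large $r$. So we have an additive functor
\[
\Gh\colon\BS(X,k)\longrightarrow\bQ,\qquad
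\Gh(F)=\big(F(X_r)/L_r(F)\big)_r .
\]

\begin{Prop}\label{P:exact}
The functor $\Gh$ is exact.
\end{Prop}

\begin{proof}
Let $F'\to F\to F''$ be an exact sequence with bound $b$, and regard $F'$ as a
submodule of $F$. Let $d\ge1$ be an integer such that all three modules are
$d$-split and $d$-insular. Take $r$ large and write $\rho=\rho_r$. Since
$X_r[b]=X_r$, the sequence $F'(X_r)\to F(X_r)\to F''(X_r)$ is short exact. The
map $L_r(F)\to L_r(F'')$ is onto by Lemma \ref{L:tree}. It remains to show that
$L_r(F)\cap F'\subset L_r(F')$.

Let $z=\sum_{x\in X_r}z_x$ lie in $F'$, with $z_x\in F(B_{34d}(x))$. Put
$D=34d+b$ and $e=D+2d$. The images $\bar z_x\in F''(B_D(x))$ add up to zero.
We will write them as the divergence of a flow with local values. For
$A\subset X_r$, put
\[
\sigma(A)=\sum_{v\in A}\bar z_v=-\sigma(X_r\setminus A).
\]
For $x\in X_r$, put
\[
N_x=F''(B_{e+1}(x)),\qquad
P_x=F''\big(\{p\in X_r\mid\dist(p,x)\ge\rho-e-1\}\big).
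\]
By insularity, $N_x\cap P_x=0$ for large $r$. If $A$ contains $B_{\rho-1}(x)$,
then $\sigma(A)\in P_x$, as one sees from the complement of $A$.

For an edge $xy$, let $A_{xy}$ be the set of endpoints of the paths of length
at most $\rho$ that start with the edge from $x$ to $y$. By insularity,
$\sigma(A_{xy})$ is supported on the points within distance $D+d$ of both
$A_{xy}$ and its complement. Since the girth exceeds $2\rho+1$, an edge leaving
$A_{xy}$ either is $xy$ or has an endpoint at distance $\rho$ from $x$. The
split condition therefore gives
\[
\sigma(A_{xy})=w(x,y)+w'(x,y),
\]
where $w(x,y)\in F''(B_e(x))$ and $w'(x,y)$ is supported at distance at least
$\rho-e$ from $x$. In particular, $w(x,y)$ and $w(y,x)$ lie in $N_x$, while
$w'(x,y)$ and $w'(y,x)$ lie in $P_x$.

The ball $B_\rho(x)$ is the disjoint union of $\{x\}$ and the sets $A_{xy}$.
The sets $A_{xy}$ and $A_{yx}$ are disjoint, and their union contains
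$B_{\rho-1}(x)$. So the elements
\[
\bar z_x+\sum_y w(x,y)\qquad\text{and}\qquad w(x,y)+w(y,x)
\]
lie in $N_x\cap P_x$, and they vanish.

Lift $w$ to elements $\tilde w(x,y)\in F(B_{e+b+1}(x))$ with
$\tilde w(y,x)=-\tilde w(x,y)$. Then
\[
z=\sum_{x}\Big(z_x+\sum_y\tilde w(x,y)\Big).
\]
Each summand maps to zero in $F''$, so it lies in $F'(B_{e+2b+1}(x))$. Hence
$z\in L_r(F')$.
\end{proof}

\begin{Thm}\label{T:surj}
For $i=0$ and $i=1$, the cokernel of the Cartan map $K_i(X,k)\to G_i(X,k)$
maps onto
\[
\prod_r K_i(k)\Big/\bigoplus_r K_i(k).
\]
In particular, $\alpha_G$ is not surjective for $X$.
\end{Thm}

\begin{proof}
By Proposition \ref{P:exact}, the functor $\Gh$ induces a map
$G_i(X,k)\to K_i(\bQ)$. Compose it with the sequence of dimensions if $i=0$,
and with the sequence of determinants if $i=1$. The composition vanishes on the
image of the Cartan map, because $\Gh$ vanishes on geometric modules.

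Given $(V_r)$, let $F$ be the elementary module with $V_r$ located at the whole
set $X_r$. A ball of radius $\rho_r$ contains less than half of $X_r$. So
$L_r(F)=0$ and $\Gh(F)=(V_r)$. Any sequence of automorphisms of the $V_r$ is an
automorphism of $F$. Thus the composition is onto for both values of $i$.
\end{proof}

For $k\ne\mathbb{F}_2$, the case $i=1$ shows that the failure persists in the
nonconnective theory.

We turn to injectivity. Let $E_0=\{o\},E_1,\dots$ be the tower of Proposition
\ref{P:theta}. For $n\ge3$, let $C_n$ be the cycle with vertex set $\Z/n$.
Choose $m=m(n)\ge2$ with $|E_m|>2\cdot9^{n+1}$. Let $\Theta_m$ be the subgraph
of $\Theta$ induced on $E_1\cup\dots\cup E_m$.

Start with the Cartesian product graph $C_n\times\Theta_m$. For each pair
$\{i,-i\}\subset\Z/n$ with $i\ne-i$, add a matching of $|E_m|/2$ edges between
$\{i\}\times E_m$ and $\{-i\}\times E_m$. Do this one edge at a time, always
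joining vertices at distance greater than $n$ in the graph built so far. The
degrees never exceed $9$, so the choice of $m$ makes this possible. Call the
resulting graph $Z_n$, and let $Z$ be the coarse union of the $Z_n$.

\begin{Thm}\label{T:inj}
The kernel of the Cartan map $K_1(Z,k)\to G_1(Z,k)$ contains an element of
infinite order that lies in the image of $\alpha_K$. In particular, $\alpha_G$
is not rationally injective for $Z$.
\end{Thm}

\begin{proof}
Locate a copy of $k$ at $\{i\}\times E_s\subset Z_n$ for all $n$, all
$i\in\Z/n$ and all $0\le s\le m(n)$. Let $F_0$, $F_{\mathrm{mid}}$ and
$F_{\mathrm{top}}$ be the elementary modules formed by the summands with $s=0$,
with $0<s<m(n)$, and with $s=m(n)$. The shift $i\mapsto i+1$ defines controlled
automorphisms $U_0$, $U_{\mathrm{mid}}$ and $U_{\mathrm{top}}$ of these modules.
The module $F_0$ is geometric, so $U_0$ has a class in $K_1(Z,k)$.

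\textit{The class has infinite order in $K$-theory.} Give the product edges
from $\{-1\}\times\Theta_m$ to $\{0\}\times\Theta_m$ the weight $1$, their
reverses the weight $-1$, and all other edges of $Z_n$ the weight $0$. A cycle
of length less than $n$ contains no added edge, as one sees from the edge added
last. It therefore projects to a closed walk of length less than $n$ in $C_n$,
and has total weight $0$. So for $\dist(x,y)\le n/4$, all geodesics from $y$ to
$x$ have the same weight $\omega(x,y)$. Moreover
$\omega(x,y)+\omega(y,z)=\omega(x,z)$ when $x$ and $z$ are within $n/8$ of $y$.

A bounded map $f$ of geometric modules restricts to $Z_n$ for large $n$.
Replace its entries by $f_{xy}t^{\omega(x,y)}$ to obtain a matrix over
$k[t,t^{-1}]$. For any two composable maps, this operation respects their
composition for all large $n$. If $f$ is an automorphism, the determinant of
the matrix is therefore a unit $ct^{j_n}$. The sequence $(j_n)$ defines a
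homomorphism
\[
K_1(Z,k)\longrightarrow\prod_n\Z\Big/\bigoplus_n\Z .
\]
It sends $[U_0]$ to $(1,1,\dots)$, which has infinite order.

\textit{The class has order at most two in $G$-theory.} Raising $s$ by one is
an isomorphism
\[
F_0\oplus F_{\mathrm{mid}}\cong F_{\mathrm{mid}}\oplus F_{\mathrm{top}}
\]
in $\bG(Z,k)$, by Proposition \ref{P:elem}, and it commutes with the shifts.
Hence $[U_0]=[U_{\mathrm{top}}]$ in $G_1(Z,k)$. By Lemma \ref{L:conc}(3), the
sets $\{i\}\times E_m$ and $\{-i\}\times E_m$ are uniformly close. So the
involutions $i\mapsto-i$ and $i\mapsto1-i$ are controlled automorphisms of
$F_{\mathrm{top}}$. Their composition is $U_{\mathrm{top}}$, which gives
$2[U_0]=0$ in $G_1(Z,k)$.

\textit{The class is assembled.} It comes from the coarse union of the cycles
$C_n$ under the map $i\mapsto(i,o)$. That space has asymptotic dimension one,
so its bounded assembly map in $K$-theory is an equivalence
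\cite{aB:03,CG:04}. By naturality, $[U_0]=\alpha_K(\zeta)$ for some $\zeta$,
necessarily of infinite order. The element $2[U_0]$ has the stated properties,
and $\alpha_G(2\zeta)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS:08}
N.~Alon and J.H.~Spencer, \textit{The probabilistic method}, third edition,
Wiley (2008).

\bibitem{aB:03}
A.~Bartels, \textit{Squeezing and higher algebraic $K$-theory}, $K$-Theory
\textbf{28} (2003), 19--37.

\bibitem{BEL:08}
A.~Bartels, S.~Echterhoff, and W.~L\"uck, \textit{Inheritance of isomorphism
conjectures under colimits}, in \textit{$K$-theory and noncommutative
geometry}, European Math. Soc. (2008), 41--70.

\bibitem{BLR:08}
A.~Bartels, W.~L\"uck, and H.~Reich, \textit{The $K$-theoretic Farrell--Jones
conjecture for hyperbolic groups}, Invent. Math. \textbf{172} (2008), 29--70.

\bibitem{BDH:80}
G.~Baumslag, E.~Dyer, and A.~Heller, \textit{The topology of discrete groups},
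J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem{CG:04}
G.~Carlsson and B.~Goldfarb, \textit{The integral $K$-theoretic Novikov
conjecture for groups with finite asymptotic dimension}, Invent. Math.
\textbf{157} (2004), 405--418.

\bibitem{CG:11}
\bysame, \textit{Controlled algebraic $G$-theory, I}, arXiv:1101.0573.

\bibitem{CG:16}
\bysame, \textit{On modules over infinite group rings}, arXiv:1509.02402.

\bibitem{CG:19}
\bysame, \textit{Bounded $G$-theory with fibred control}, arXiv:1806.08677.

\bibitem{CG:20}
\bysame, \textit{Excision in equivariant fibred $G$-theory}, arXiv:1911.09397.

\bibitem{mD:08}
M.W.~Davis, \textit{The geometry and topology of Coxeter groups}, Princeton
U. Press (2008).

\bibitem{bG:13}
B.~Goldfarb, \textit{Weak coherence of groups and finite decomposition
complexity}, arXiv:1307.5345.

\bibitem{GG:18}
B.~Goldfarb and J.L.~Grossman, \textit{Coarse coherence of metric spaces and
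groups and its permanence properties}, arXiv:1804.00944.

\bibitem{mG:03}
M.~Gromov, \textit{Random walk in random groups}, Geom. Funct. Anal.
\textbf{13} (2003), 73--146.

\bibitem{GM:83}
M.~Gromov and V.D.~Milman, \textit{A topological application of the
isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.

\bibitem{dG:15}
D.~Gruber, \textit{Groups with graphical $C(6)$ and $C(7)$ small cancellation
presentations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2051--2078.

\bibitem{HLS:02}
N.~Higson, V.~Lafforgue, and G.~Skandalis, \textit{Counterexamples to the
Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{aL:94}
A.~Lubotzky, \textit{Discrete groups, expanding graphs and invariant
measures}, Progress in Mathematics \textbf{125}, Birkh\"auser (1994).

\bibitem{wL:98}
W.~L\"uck, \textit{Dimension theory of arbitrary modules over finite von
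Neumann algebras and $L^2$-Betti numbers II}, J. reine angew. Math.
\textbf{496} (1998), 213--236.

\bibitem{gM:82}
G.A.~Margulis, \textit{Explicit constructions of graphs without short cycles
and low density codes}, Combinatorica \textbf{2} (1982), 71--78.

\bibitem{OAI:26}
OpenAI, \textit{A counterexample to the coarse Novikov conjecture}, preprint
(September 2026), github.com/openai/math.

\bibitem{dO:20}
D.~Osajda, \textit{Small cancellation labellings of some infinite graphs and
applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem{PW:85}
E.K.~Pedersen and C.~Weibel, \textit{A nonconnective delooping of algebraic
$K$-theory}, Lecture Notes in Mathematics \textbf{1126}, Springer-Verlag
(1985), 166--181.

\bibitem{mS:14}
M.~Sapir, \textit{A Higman embedding preserving asphericity}, J. Amer. Math.
Soc. \textbf{27} (2014), 1--42.

\bibitem{WY:12}
R.~Willett and G.~Yu, \textit{Higher index theory for certain expanders and
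Gromov monster groups, I}, Adv. Math. \textbf{229} (2012), 1380--1416.

\end{thebibliography}
\end{document}
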